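\documentclass{amsart}

\usepackage{amsmath,amssymb,yhmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Dcap}{\wideparen{\mathcal D}}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title[Holonomic extension of Gauss--Manin connections]{A short proof that Gauss--Manin connections extend to holonomic $\Dcap$-modules}
\author{Claude}
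\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bode and Wiersig that a Gauss--Manin connection on a Zariski-open subspace of a smooth rigid analytic variety has coadmissible and holonomic direct image. Like them, we start from the logarithmic extension of Diao--Lan--Liu--Zhu. One explicit infinite product shows that this extension is locally generated by generalised eigenvectors of the operators $z_i\partial_i$, and the theorem then follows by linear algebra and the standard stability properties of holonomicity. The proof needs no $b$-functions, finite \'etale charts, gauge transformations or quasi-unipotence of monodromy. We also show that all higher direct images are weakly holonomic, whatever the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In complex algebraic geometry, Gauss--Manin connections have regular singularities \cite{Deligne,Katz}, and so their direct images on a smooth compactification are regular holonomic. In rigid analytic geometry, even the finiteness of such direct images is a real question. The natural setting is that of coadmissible modules over Ardakov--Wadsley's sheaf $\Dcap$ of infinite order differential operators \cite{AW1}. A connection which extends across the boundary without poles has coadmissible direct images \cite{ABW}, but coadmissibility already fails for some rank one connections on the punctured disc \cite{BB}. Bode and Wiersig \cite{BW} recently proved that it never fails for Gauss--Manin connections. The purpose of this note is to simplify their proof.

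Throughout, $K$ is a complete discretely valued field of characteristic $0$ whose residue field is perfect of characteristic $p>0$. Let $X$ be a smooth rigid analytic $K$-space, $j\colon U\hookrightarrow X$ a Zariski-open immersion, and $f\colon Y\to U$ a smooth proper morphism. We equip
\[
\E^q:=R^qf_*\Omega^\bullet_{Y/U}
\]
with its Gauss--Manin connection. We prove all three main theorems of \cite{BW}.

\begin{introthm}[Bode--Wiersig]\label{thm:main}
The $\Dcap_X$-module $R^ij_*\E^q$ is coadmissible for all $i,q\geq0$.
\end{introthm}

The other two concern weak holonomicity \cite{ABW} and holonomicity \cite{Hol}, which are recalled in Section~\ref{sec:prelim}.

\begin{introthm}[Bode--Wiersig]\label{thm:snc}
If $X\setminus U$ is an algebraic strict normal crossing (snc) divisor, then each $j_*\E^q$ is both holonomic and weakly holonomic, and $R^ij_*\E^q=0$ for $i>0$.
\end{introthm}

\begin{introthm}[Bode--Wiersig]\label{thm:hol}
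For arbitrary $U$, both $j_+\E^q$ and $j_+f_+\cO_Y$ are holonomic $\cC$-complexes on $X$.
\end{introthm}

One further paragraph gives the following statement, which is left open in the introduction of \cite{BW}. It is not needed for Theorems~\ref{thm:main}--\ref{thm:hol}.

\begin{introthm}\label{thm:weak}
For arbitrary $U$ and all $i,q\geq0$, the module $R^ij_*\E^q$ is weakly holonomic.
\end{introthm}

\subsection{Proofs of the main theorems}

After resolution of singularities, the boundary is locally $V(z_1\cdots z_m)$ in \'etale coordinates. By \cite{Scholze} and \cite{DLLZ}, the connection $\E^q$ extends to a logarithmic connection $E$ with residue eigenvalues in $\bQ\cap[0,1)$. Put $\theta_i=z_i\partial_i$, and let $b(T)=\prod_r(T-\alpha_r)$ be a polynomial with roots in $\bQ\cap[0,1)$ which kills the residues. The key observation is that for $v\in E$, the product
\begin{equation}\label{eq:product}
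\tilde v=\prod_{k\geq1}\prod_r\left(1-\frac{b(\theta_i)}{b(k+\alpha_r)}\right)v
\end{equation}
converges on a tube $|z_i|\leq|\epsilon|$, is congruent to $v$ modulo $z_i$, and is killed by $b(\theta_i)$. The formula involves only $\theta_i$, so it commutes with the other $\theta_l$, and the branches of the divisor can be treated one at a time.

Hence $E$ is locally generated by $\bigcap_i\ker b(\theta_i)$. Triangularising the $\theta_i$ on this space filters $\E^q$ by connections of the form $z^\lambda\N$, where $\lambda$ is rational and $\N$ has no poles. Each of these is a direct summand of the pushforward of a connection without poles along a Kummer cover. This gives holonomicity, and in particular coadmissibility. Weak holonomicity follows from coadmissibility, because the meromorphic sections are dense.

\subsection{Relation to earlier work}

We rely on the same general theory as \cite{BW}: de Rham comparison and the logarithmic Riemann--Hilbert functor, resolution of singularities, and the basic properties of (weak) holonomicity. We do not simplify these. What we replace is the passage from the logarithmic extension to the finiteness statements, which occupies the body of \cite{BW}. The following steps of that paper disappear:
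\begin{itemize}
\item the construction of finite \'etale boundary charts, and the descent of finiteness properties along them \cite[Lemmas 2.2 and 2.3, \S2.2]{BW};
\item the computation of $b$-functions and the use of the Bitoun--Bode criterion on their roots \cite[\S3]{BW};
\item the simultaneous normal form for the connection matrices \cite[Lemma 4.1, Proposition 4.4]{BW};
\item the reduction to nilpotent residues, which rests on the quasi-unipotence of geometric monodromy and on a second application of the Riemann--Hilbert correspondence \cite[Proposition 5.2]{BW}.
\end{itemize}

Three ideas are taken from \cite{BW}: covering a chart by tubes and their complements, filtering a connection by extendable pieces, and splitting off a summand on a Kummer cover. Constructing horizontal sections as limits of polynomials in $z\partial_z$ is a method of Kedlaya, see \cite[Lemma 5.3.1]{KedFin} and \cite[\S3.4]{KedSS}; Shiho \cite{Shiho} extended it to more general exponents. The product \eqref{eq:product} is a variant of theirs. It produces a full set of generators at once, and it does not require the space to be a product with a disc. The underlying small denominator estimate goes back to Clark \cite{Clark}. The density argument is that of Bitoun--Bode \cite[\S2.4]{BB}.

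\section{Finiteness preliminaries and divisors}\label{sec:prelim}

We follow the conventions of \cite{6Op,Hol} for rigid spaces and for the derived category $\mathrm D(\Dcap_X)$. An \emph{integrable connection} is a coherent $\cO_X$-module with a flat connection. It is automatically locally free, and it is a coadmissible $\Dcap_X$-module in an exact and functorial way \cite{AW2}.

\subsection{Holonomic complexes}

Locally on $X$, the sheaf $\Dcap_X$ is an inverse limit of sheaves of Banach algebras $\D_k$. A complex $\M$ is a \emph{$\cC$-complex} if, locally, each $\M_k=\D_k\widetilde\otimes^{\mathbb L}_{\Dcap_X}\M$ is bounded with coherent cohomology and the maps $\mathrm H^i(\M)\to\varprojlim\mathrm H^i(\M_k)$ are isomorphisms. Its cohomology modules are then coadmissible \cite[\S8]{6Op}. It is \emph{holonomic} if every finite composite of duality, smooth inverse image and local cohomology functors takes it to a $\cC$-complex \cite[\S1 and Definition 5.1]{Hol}. We use the following results \cite[Lemma 5.2, Theorems 5.10 and 5.12]{Hol}.
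\begin{itemize}
\item[(H1)] Holonomic complexes form a triangulated subcategory of $\mathrm D(\Dcap_X)$, which contains the integrable connections on $X$.
\item[(H2)] If $\pi$ is a projective morphism of smooth spaces, then $\pi_+$ preserves holonomicity.
\item[(H3)] If $\M$ is holonomic on $X$ and $j\colon U\hookrightarrow X$ is Zariski-open, then $j_+(\M|_U)$ is holonomic.
\end{itemize}
Recall that $g_+=Rg_*$ for \'etale $g$, and that direct images commute with restriction to open subspaces of the target.

\begin{lem}[cf.\ {\cite[Lemma 2.1]{BW}}]\label{lem:summand}
Holonomicity can be checked on an admissible covering, and it passes to direct summands.
\end{lem}

\begin{proof}
The functors in the definition are additive and commute with restriction, so it is enough to consider the property of being a $\cC$-complex. This is local by definition. It passes to summands because a summand of a coherent module is coherent, and a summand of an isomorphism is an isomorphism.
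\end{proof}

\subsection{Weakly holonomic modules}

Let $n=\dim X$. A coadmissible module $\M$ is \emph{weakly holonomic} if $\mathcal Ext^i_{\Dcap_X}(\M,\Dcap_X)=0$ for $i\neq n$. This is a local condition, so suppose that $X=\Sp A$ has \'etale coordinates. Let $\D(X)$ be the Noetherian ring of finite order differential operators. A finitely generated $\D(X)$-module has \emph{minimal dimension} if its characteristic variety has dimension at most $n$. We use two results from \cite[\S\S7.1--7.2]{ABW}.
\begin{itemize}
\item[(W1)] Within the category of coadmissible modules, weak holonomicity is stable under submodules, quotients and extensions.
\item[(W2)] If $N$ has minimal dimension, then $\Dcap(X)\otimes_{\D(X)}N$ is weakly holonomic.
\end{itemize}

Let $h\in A$. A \emph{meromorphic connection} along $V(h)$ is a finite $A[h^{-1}]$-module with a flat connection. It induces an integrable connection on $X\setminus V(h)$.

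\begin{lem}[cf.\ {\cite[\S2.4]{BB}}]\label{lem:dense}
Let $N$ be a meromorphic connection along $V(h)$ which is finitely generated and of minimal dimension over $\D(X)$. Let $\E$ be the induced connection on $U=X\setminus V(h)$. If $j_*\E$ is coadmissible, then it is weakly holonomic.
\end{lem}

\begin{proof}
Put $U_k=\{|h|\geq|p|^k\}$. Since $A[h^{-1}]$ has dense image in each $\cO(U_k)$, the image of $N$ is dense in the Fr\'echet space $\E(U)=\varprojlim\E(U_k)$. The restriction maps of the coadmissible sheaf $j_*\E$ are continuous for the canonical topologies. By the open mapping theorem, the inverse limit topology on $\E(U)$ is therefore its canonical topology as a coadmissible $\Dcap(X)$-module. Morphisms of coadmissible modules have closed image \cite[\S3]{ST}, so
\[
\Dcap(X)\otimes_{\D(X)}N\longrightarrow\E(U)
\]
is surjective. Now apply (W2) and (W1).
\end{proof}

\subsection{Snc divisors}

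Let $Z\subset X$ be an algebraic snc divisor in the sense of \cite[Definition 9.2]{ABW}. By \cite[Lemma 9.2]{ABW}, $X$ is admissibly covered by \emph{charts}. By this we mean affinoids $\Sp A$ with an \'etale map $(z_1,\dots,z_n)$ to the unit polydisc such that $Z=V(z_1\cdots z_m)$ for some $m\leq n$. An affinoid subdomain of a chart is a chart.

A \emph{log-connection} on $(X,Z)$ is a vector bundle with a flat connection having logarithmic poles along $Z$. On a chart, it is a finite projective $A$-module $E$ with commuting actions of the vector fields
\[
\theta_i=z_i\partial_i\quad(i\leq m),\qquad\partial_i\quad(i>m),
\]
subject to the Leibniz rule. Its \emph{residues} are the $A$-linear endomorphisms of $E/z_iE$ induced by the $\theta_i$. If $z_i$ is a unit for some $i\leq m$, then $\partial_i=z_i^{-1}\theta_i$ acts on $E$, and we may renumber the coordinates and decrease $m$.

\section{Residues and generalised eigenvectors}\label{sec:eigen}

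Let $E$ be a log-connection on a chart $X=\Sp A$, with all residue eigenvalues in $\bQ\cap[0,1)$. Multiply the characteristic polynomials of the residues along the finitely many components of $Z$. By Cayley--Hamilton, we obtain a polynomial
\[
b(T)=\prod_{r=1}^d(T-\alpha_r),\qquad\alpha_r\in\bQ\cap[0,1),
\]
such that $b(\theta_i)E\subseteq z_iE$ for all $i\leq m$. These inclusions persist on affinoid subdomains. We fix $b$, and a common denominator $e\geq1$ of the $\alpha_r$.

\begin{lem}\label{lem:product}
Fix $i\leq m$ and write $z=z_i$, $\theta=\theta_i$. For $\epsilon\in K^\times$, put $A_\epsilon=A\langle z/\epsilon\rangle$ and $E_\epsilon=A_\epsilon\otimes_AE$. Let $v\in E$. If $|\epsilon|$ is small enough, then the closure of $K[\theta]v$ in $E_\epsilon$ contains an element $\tilde v$ with
\[
b(\theta)\tilde v=0\qquad\text{and}\qquad\tilde v-v\in zE_\epsilon.
\]
\end{lem}

\begin{proof}
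For $k\geq1$ we have $b(k+\alpha_r)\neq0$, so we can define
\[
Q_k(T)=\prod_{r=1}^d\left(1-\frac{b(T)}{b(k+\alpha_r)}\right),\qquad v_0=v,\qquad v_k=Q_k(\theta)v_{k-1}.
\]
The $r$-th factor vanishes at $k+\alpha_r$, so $b(T-k)$ divides $Q_k(T)$. As $b(\theta-k)z^k=z^kb(\theta)$, the operator $Q_k(\theta)$ maps $z^kE$ into $z^{k+1}E$. By induction, $b(\theta)v_k\in z^{k+1}E$. Moreover, $b$ divides $Q_k-1$, so $v_k-v_{k-1}\in K[\theta]b(\theta)v_{k-1}\subseteq z^kE$. We may therefore write
\begin{equation}\label{eq:divisible}
v_k-v_{k-1}=z^ku_k,\qquad b(\theta)v_k=z^{k+1}w_k\qquad(u_k,w_k\in E).
\end{equation}

We claim that $v_k$, $u_k$ and $w_k$ grow at most exponentially in $k$, for a fixed Banach module norm on $E$. The operator $\theta$ is bounded on $A$, hence on $E$ by the Leibniz rule. So the $r$-th factor of $Q_k(\theta)$ has norm at most $C/|b(k+\alpha_r)|$, where $C=\max(\|b(\theta)\|,|e|^{-d})$. For fixed $r$ and $s$, the numbers $e(l+\alpha_r-\alpha_s)$ with $1\leq l\leq k$ are distinct positive integers less than $e(k+1)$. Their product divides $(e(k+1))!$, whence
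\[
\prod_{l=1}^k|l+\alpha_r-\alpha_s|\geq|(e(k+1))!|\geq|p|^{e(k+1)}.
\]
It follows that
\[
\|v_k\|\leq C^{dk}\,|p|^{-d^2e(k+1)}\,\|v\|.
\]
Multiplication by $z$ is injective on $E$, and its image is closed, like every submodule of $E$. By the open mapping theorem, there is a constant $c$ with $\|w\|\leq c\|zw\|$ for all $w\in E$. Applying this repeatedly to \eqref{eq:divisible} proves the claim.

Since $z/\epsilon$ is power-bounded in $A_\epsilon$, both $z^{k-1}u_k$ and $z^{k+1}w_k$ tend to zero in $E_\epsilon$ once $|\epsilon|$ is small. Then $v_k$ converges to $\tilde v=v+z\sum_{k\geq1}z^{k-1}u_k$, and $b(\theta)\tilde v=\lim z^{k+1}w_k=0$.
\end{proof}

\begin{prop}\label{prop:generators}
There is a finite affinoid covering of $X$, on each member of which $E$ has a finite generating set $S$ with the following property: for every $i\leq m$, either $z_i$ is a unit or $b(\theta_i)S=0$.
\end{prop}

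\begin{proof}
We treat $i=1,\dots,m$ in turn, refining the covering at each step. Suppose that a finite generating set $S$ of $E$ has the property for all indices $l<i$. Apply Lemma~\ref{lem:product} to each $v\in S$, with a common $\epsilon$, and put $\tilde S=\{\tilde v:v\in S\}$.

The finite module $G=E_\epsilon/A_\epsilon\tilde S$ satisfies $G=z_iG$. By Nakayama's lemma, it is killed by $1-z_ia$ for some $a\in A_\epsilon$. This function becomes a unit when we restrict to a small enough tube. After decreasing $|\epsilon|$, we may therefore assume that $\tilde S$ generates $E_\epsilon$. If $b(\theta_l)$ kills $v$, then it kills the closure of $K[\theta_i]v$, and in particular $\tilde v$.

Thus $\tilde S$ has the property for all $l\leq i$ on $\{|z_i|\leq|\epsilon|\}$. The set $S$ has it on $\{|z_i|\geq|\epsilon|\}$, where $z_i$ is a unit. These two affinoids cover $X$.
\end{proof}

\section{Logarithmic connections with rational residues}\label{sec:log}

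\subsection{A filtration by twisted connections}

Keep the notation of Section~\ref{sec:eigen}, and put $h=z_1\cdots z_m$ and $U=X\setminus V(h)$. For an integrable connection $(\N,\nabla)$ on $X$ and $\lambda\in\{0,\frac1e,\dots,\frac{e-1}e\}^m$, define a connection on $U$ by
\[
z^\lambda\N:=\Bigl(\N|_U,\ \nabla+\sum_{i\leq m}\lambda_i\frac{dz_i}{z_i}\Bigr).
\]

\begin{lem}\label{lem:filtration}
If $V=\bigcap_{i\leq m}\ker b(\theta_i)$ generates $E$ over $A$, then $E|_U$ has a finite filtration by subconnections whose graded pieces have the form $z^\lambda\N$.
\end{lem}

\begin{proof}
The finite-dimensional algebra $R=K[T_1,\dots,T_m]/(b(T_1),\dots,b(T_m))$ acts on $V$ by $T_i\mapsto\theta_i$. Choose a composition series $0=J_0\subset\dots\subset J_\ell=R$ of ideals, and let $E_s$ be the $A$-span of $J_sV$. Then $E_0=0$ and $E_\ell=E$. The operators $\theta_i$ $(i\leq m)$ and $\partial_i$ $(i>m)$ commute with one another, so they preserve $J_sV$, and hence $E_s$.

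Fix $s\geq1$. As $b$ splits over $K$, it has roots $\lambda_1,\dots,\lambda_m$ with $(T_i-\lambda_i)J_s\subseteq J_{s-1}$. For $a\in A$ and $v\in J_sV$, we get
\[
(\theta_i-\lambda_i)(av)=z_i\partial_i(a)v+a(\theta_i-\lambda_i)v\in z_iE_s+E_{s-1}.
\]
So the image of $E_s$ in $(E_s/E_{s-1})[h^{-1}]$ is a finite $A$-module which is stable under the commuting operators $\partial_i-\lambda_i/z_i$ $(i\leq m)$ and $\partial_i$ $(i>m)$. These make it an integrable connection $\N$ on $X$, and $(E_s/E_{s-1})|_U=z^\lambda\N$.
\end{proof}

\begin{lem}\label{lem:kummer}
The complex $j_+(z^\lambda\N)$ is holonomic.
\end{lem}

\begin{proof}
Consider
\[
\pi\colon X'=\Sp A[t_1,\dots,t_m]/(t_1^e-z_1,\dots,t_m^e-z_m)\longrightarrow X.
\]
The space $X'$ is smooth, with \'etale coordinates $t_1,\dots,t_m,z_{m+1},\dots,z_n$, and it is closed in $X\times\mathbb P^m$. By (H1) and (H2), $\M=\pi_+\pi^*\N$ is holonomic. Over $U$, the map $\pi$ is finite \'etale and $dt_i/t_i=e^{-1}dz_i/z_i$. Hence
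\[
\M|_U=\bigoplus_{a\in\{0,\dots,e-1\}^m}t^a\,\N|_U\cong\bigoplus_a z^{a/e}\N.
\]
Now apply (H3) and Lemma~\ref{lem:summand}.
\end{proof}

\subsection{An application of the filtration}

\begin{thm}\label{thm:log}
Let $X$ be smooth, and let $j\colon U\hookrightarrow X$ be the complement of an algebraic snc divisor $Z$. Let $\E$ be the restriction to $U$ of a log-connection on $(X,Z)$ with residue eigenvalues in $\bQ\cap[0,1)$. Then $j_+\E=j_*\E$, and this module is coadmissible, holonomic and weakly holonomic.
\end{thm}

\begin{proof}
All assertions are local, so we may work with a log-connection $E$ on a chart. Passing to the covering of Proposition~\ref{prop:generators}, and removing the units from the list $z_1,\dots,z_m$, we may assume that Lemma~\ref{lem:filtration} applies. Then $j_+\E$ is holonomic by Lemma~\ref{lem:kummer} and (H1). For every affinoid $W\subseteq X$, the space $W\setminus V(h)$ is quasi-Stein, so $R^ij_*\E=0$ for $i>0$ by Theorem~B \cite{KiehlAB}. Thus $j_+\E=j_*\E$ is a holonomic, and in particular coadmissible, module.

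By Lemma~\ref{lem:dense}, it remains to check that $N=E[h^{-1}]$ is finitely generated and of minimal dimension over $\D(X)$. This is a classical computation. Let $L=z_1^{-a_1}\cdots z_m^{-a_m}E$ with integers $a_l\geq1$, so that $b(\theta_i+a_i)L\subseteq z_iL$. If $a_i\geq2$, then $b(T+a_i)$ is prime to $T+1$. Since $\theta_i+1=\partial_iz_i$, this gives
\[
L\subseteq\partial_i(z_iL)+z_iL.
\]
By induction on $\sum a_l$, the finite $A$-module $h^{-1}E$ generates $N$ over $\D(X)$. Give $N$ the good filtration generated by $h^{-1}E$ in degree zero, and let $\xi_i$ be the symbol of $\partial_i$. As $h^{-1}E$ is stable under $\theta_i$ $(i\leq m)$ and $\partial_i$ $(i>m)$, the characteristic variety of $N$ lies in
\[
V(z_1\xi_1,\dots,z_m\xi_m,\xi_{m+1},\dots,\xi_n)\subseteq\operatorname{Spec}A[\xi_1,\dots,\xi_n],
\]
which has dimension $n$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

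We return to the setting of the introduction. For an \'etale $\bZ_p$-local system $\bL$ on $U$, let $D_{\dR}(\bL)$ be the integrable connection attached to it by Liu--Zhu \cite[Theorem 3.9]{LZ}. We quote three results, all of which are also used in \cite{BW}.
\begin{itemize}
\item[(G1)] The sheaf $\bL=R^qf_{\text{\'et},*}\bZ_p$ is a $\bZ_p$-local system on $U$ \cite[Corollary 6.3.5]{DLLZlog}, and $D_{\dR}(\bL)\cong\E^q$ as connections \cite[Theorem 8.8(ii)]{Scholze}.
\item[(G2)] If $Z=X\setminus U$ is an snc divisor, then for every $\bL$, the connection $D_{\dR}(\bL)$ extends to a log-connection on $(X,Z)$ with residue eigenvalues in $\bQ\cap[0,1)$. This is \cite[Theorem 1.7]{DLLZ}, applied to the Kummer \'etale extension of $\bL$ given by \cite[Corollary 6.3.4]{DLLZlog}.
\item[(G3)] If $U$ is dense, then locally on $X$ there is a projective morphism $\rho\colon X'\to X$, with $X'$ smooth, which is an isomorphism over $U$ and for which $Z'=X'\setminus U$ is an algebraic snc divisor \cite{Temkin}; see \cite[\S\S10.4--10.5]{ABW}.
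\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:snc}]
By (G1) and (G2), Theorem~\ref{thm:log} applies to $\E^q$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hol}]
We may work locally on $X$ and discard the connected components which miss $U$. Take $\rho$ as in (G3), and let $j'\colon U\hookrightarrow X'$ be the inclusion. By Theorem~\ref{thm:snc} and (H2), the complex $\rho_+j'_+\E^q$ is holonomic. Its restriction to $U$ is $\E^q$, so $j_+\E^q$ is holonomic by (H3). In particular, its cohomology modules $R^ij_*\E^q$ are coadmissible.

Up to a shift, $f_+\cO_Y$ is $Rf_*\Omega^\bullet_{Y/U}$, a bounded complex whose cohomology modules are the connections $\E^q$. Applying $j_+$ to its truncation triangles and using (H1), we see that $j_+f_+\cO_Y$ is holonomic.
\end{proof}

For Theorem~\ref{thm:weak} alone, we need one more result. By Mebkhout and Narv\'aez-Macarro \cite[\S3]{MNM}, every meromorphic connection on an affinoid $X$ with \'etale coordinates is finitely generated and of minimal dimension over $\D(X)$.

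\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We may assume that $X=\Sp A$ is connected, has \'etale coordinates and admits a morphism $\rho$ as in (G3), and that $U=X\setminus V(h_1,\dots,h_r)$ with nonzero $h_l\in A$. Let $\F$ be a log-connection on $(X',Z')$ extending $\E^q$. The sheaf $\rho_*\F$ is coherent \cite{KiehlFin} and extends $\E^q$. Let $F$ be its module of global sections.

Let $h$ be a nonempty product of some of the $h_l$, and let $j_h\colon X_h=X\setminus V(h)\hookrightarrow X$. The injection $\mathcal T_{X'}(-\log Z')\to\rho^*\mathcal T_X$ is an isomorphism where $h\neq0$, so its cokernel is killed by a power $h^c$. Each $h^c\partial_i$ thus lifts to a logarithmic vector field on $X'$, and so preserves $F$. Therefore $F[h^{-1}]$ is a meromorphic connection inducing $\E^q|_{X_h}$. The module $j_{h,*}(\E^q|_{X_h})$ is coadmissible by Theorem~\ref{thm:main}, hence weakly holonomic by Lemma~\ref{lem:dense}.

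By Theorem~B, the sheaves $R^ij_*\E^q$ are the cohomology of the \v Cech complex of the covering $U=\bigcup_lX_{h_l}$. Its terms are finite sums of the modules $j_{h,*}(\E^q|_{X_h})$, and its differentials are $\Dcap_X$-linear. We conclude by (W1).
\end{proof}

\begin{remark}
The only property of $\E^q$ that we used is {\rm(G1)}. The assertions about $\E^q$ in Theorems~\ref{thm:main}--\ref{thm:weak} therefore hold for $D_{\dR}(\bL)$, for every \'etale $\bZ_p$-local system $\bL$ on $U$, de Rham or not.
\end{remark}

\end{document}
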